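\documentclass{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand*\ev{\mathsf{ev}}
\newcommand*\id{\mathsf{id}}
\newcommand*\val{\mathsf{val}}
\newcommand*\up{{\uparrow}}
\newcommand*\dn{{\downarrow}}
\newcommand*\cl[1]{\texttt{#1}}
\newcommand*\Cyl{\mathcal{C}}
\newcommand*\loset[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\title{Determinization of Strict Higher-Dimensional Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bazille, Dubut, Fahrenberg and Ziemia\'nski have proved that partial higher-dimensional automata (HDAs) can be determinized. The resulting automata satisfy the precubical identities only as inclusions, and the authors ask whether swap invariance characterizes the languages for which the identities can be kept strict.

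We strengthen their theorem by keeping all of the identities except for one inclusion, and we answer their question. Swap invariance is necessary but not sufficient, and no decidable condition can replace it: it is $\Sigma^0_1$-complete whether a three-dimensional strict partial HDA is equivalent to a finite deterministic strict partial HDA, and likewise for strict relational HDAs. Dimension three is optimal. In dimension two, and for subsumption-closed languages in every dimension, we give an exact and decidable criterion.
\end{abstract}

\section{Introduction}

Much of classical automata theory is by now available for higher-dimensional automata (HDAs) \cite{FJSZ21,FJSZ24,FZ24,ABFZ25}. Determinization is an exception. Whether it is possible depends on how many of the faces of a cell are required to exist.

In \cite{FZ24}, Fahrenberg and Ziemia\'nski show that an HDA can be determinized iff its language is \emph{swap invariant}. This property is shown to be decidable in \cite{ABFZ25}.

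In \cite{BDFZ26}, Bazille, Dubut, Fahrenberg and Ziemia\'nski compare HDAs whose face maps are partial functions (pHDAs) or relations (rHDAs). These satisfy the precubical identities as inclusions, and their \emph{strict} versions (spHDAs and srHDAs) satisfy them as equalities. All four models recognize the same \emph{rational} languages. The authors prove that pHDAs can be determinized, observe that spHDAs and srHDAs sometimes cannot, and leave open whether swap invariance remains necessary and sufficient for the strict models.

Subsequent work has treated determinization of automata over starters and terminators without precubical identities \cite{BF26}, algebraic recognition \cite{ELZ26}, and pHDAs on infinite runs \cite{Ogg26}. To our knowledge, the question about strict models has remained open.

\begin{figure}[tbp]
\centering
\begin{tikzpicture}[y=.95cm]
\node (a) at (0,0) {finite deterministic spHDAs};
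\node (b) at (0,-1) {finite deterministic srHDAs};
\node (c) at (0,-2) {rational and diamond invariant};
\node (d) at (0,-3) {rational and swap invariant};
\node (e) at (0,-4) {finite deterministic pHDAs $=$ rational};
\draw[->] (a)--(b); \draw[->] (b)--(c);
\draw[->] (c)--(d); \draw[->] (d)--(e);
\end{tikzpicture}
\caption{Classes of languages. Every arrow is a proper inclusion.}
\label{fig:classes}
\end{figure}

In this paper we sharpen the determinization theorem of \cite{BDFZ26} and settle that question. Every rational language is recognized by a finite deterministic pHDA which satisfies all axioms of spHDAs except the inclusion $\delta^1_B\delta^0_A\subseteq\delta^0_A\delta^1_B$ (Theorem~\ref{th:almost}). Our main result is that it is \emph{undecidable} whether this last inclusion can be obtained too (Theorem~\ref{th:main}).

More precisely, determinizability as a finite spHDA and as a finite srHDA are both $\Sigma^0_1$-complete, already in dimension three and for swap invariant languages. We also introduce a local condition, \emph{diamond invariance}, which is necessary for determinizability and strictly stronger than swap invariance. It is decidable, and it is sufficient in dimension two and for subsumption-closed languages (Theorem~\ref{th:positive}). Figure~\ref{fig:classes} shows the resulting hierarchy.

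The undecidability proof goes through separation of rational word relations by recognizable ones. Decidability of that problem is listed as open in \cite[Open Problem~X.1.1]{Mor25}, so we include a proof that it is undecidable. Some of our languages have infinite deterministic strict models but no finite ones. This recalls the counterexample to Thiagarajan's conjecture in \cite{CC16}, although the methods are different.

\section{Pomsets with Interfaces}

We use the setting of \cite{BDFZ26}, over a finite alphabet $\Sigma$. A \emph{conclist} is a finite $\Sigma$-labelled set with a total \emph{event order}. An \emph{ipomset} is a finite $\Sigma$-labelled set $P$ of events together with
\begin{itemize}
\item a strict interval order $<_P$, called \emph{precedence};
\item an acyclic \emph{event order} which relates exactly the pairs of distinct $<_P$-incomparable events;
\item a \emph{source} $S_P$ of $<_P$-minimal events and a \emph{target} $T_P$ of $<_P$-maximal events.
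\end{itemize}
Isomorphisms of conclists and of ipomsets are unique, and we identify isomorphic objects. Words over $\Sigma$ are regarded as ipomsets with total precedence and empty interfaces, and $\loset{a\\b}$ denotes two concurrent events.

If $T_P=S_Q$ as conclists, the \emph{gluing} $PQ$ identifies these two interfaces, keeps the orders of $P$ and $Q$, and lets all of $P\setminus T_P$ precede all of $Q\setminus S_Q$. It has source $S_P$ and target $T_Q$. We write $P\sqsubseteq Q$ if there is a bijection $P\to Q$ which respects labels and interfaces, reflects precedence and preserves event order. Gluing is associative and monotone for $\sqsubseteq$.

Let $U$ be a conclist and $A\subseteq U$. The \emph{starter} $\up_AU$ and the \emph{terminator} $U\dn_A$ have events $U$ and empty precedence. The former has source $U\setminus A$ and target $U$, the latter has source $U$ and target $U\setminus A$. For $A=\emptyset$ both are the identity $\id_U$; otherwise they are \emph{proper}. Every ipomset is either an identity or, in exactly one way, an alternating gluing of proper starters and terminators \cite[Prop.~3.5]{FZ24}. This is its \emph{sparse decomposition}.

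A \emph{language} is any set $L$ of ipomsets. Its \emph{width} is the supremum of the sizes of precedence antichains in its members. It is \emph{subsumption closed} if $P\sqsubseteq Q\in L$ implies $P\in L$. The \emph{quotients} of $L$ are the sets $P^{-1}L=\{R\mid PR\in L\}$, and $P$ is a \emph{prefix} of $L$ if $P^{-1}L\ne\emptyset$. Following \cite{FZ24}, $L$ is \emph{swap invariant} if $P^{-1}L\subseteq Q^{-1}L$ for all prefixes $P\sqsubseteq Q$ of $L$.

A \emph{diamond} $(U,A,B)$ is a conclist $U$ with disjoint subsets $A$ and $B$. Whenever a diamond is given, we write
\[
s=\up_AU,\qquad t=(U\setminus A)\dn_B,\qquad
s'=\up_A(U\setminus B),\qquad t'=U\dn_B .
\]
Thus $st'$ starts $A$ and then terminates $B$, while $ts'$ does so in the opposite order. They differ only in that $B$ precedes $A$ in $ts'$, so $ts'\sqsubseteq st'$. Ipomsets of the forms $Rst'R'$ and $Rts'R'$ are called \emph{adjacent}.

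\section{Deterministic Variants of HDAs}

\subsection{Partial and Relational HDAs}

An \emph{rHDA} is a set $X$ of cells with a conclist $\ev(x)$ for each cell, subsets $\bot$ and $\top$ of initial and accepting cells, and face relations. For disjoint $A,B\subseteq\ev(x)$, the set $\delta_{A,B}(x)$ consists of cells with conclist $\ev(x)\setminus(A\cup B)$. We require that $\delta_{\emptyset,\emptyset}$ is the identity and that
\begin{equation}\label{eq:lax}
\delta_{C,D}\,\delta_{A,B}\subseteq\delta_{A\cup C,B\cup D}.
\end{equation}
An rHDA is \emph{partial} if all face relations are partial functions, and \emph{strict} if \eqref{eq:lax} is always an equality. This defines pHDAs, srHDAs and spHDAs. An HDA is an spHDA with total face maps. The \emph{dimension} of $X$ is the supremum of the numbers $|\ev(x)|$.

Put $\delta^0_A=\delta_{A,\emptyset}$ and $\delta^1_B=\delta_{\emptyset,B}$. There is a \emph{step} labelled $\up_A\ev(y)$ from each cell of $\delta^0_A(y)$ to $y$, and a step labelled $\ev(y)\dn_B$ from $y$ to each cell of $\delta^1_B(y)$. A \emph{path} is a sequence of consecutive steps, labelled by the gluing of their labels. We write $L(X,x)$ for the set of labels of paths from $x$ to $\top$, and $L(X)=\bigcup_{x\in\bot}L(X,x)$.

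\begin{lemma}\label{le:split}
Let $X$ be an srHDA and $P=r_1\cdots r_n$ any gluing of starters and terminators. There is a path labelled $P$ from $x$ to $y$ iff there is one whose steps are labelled $r_1,\dots,r_n$.
\end{lemma}

\begin{proof}
We have $\delta^\nu_C\delta^\nu_A=\delta^\nu_{A\cup C}$ for $\nu=0,1$. Hence the composite of the step relations of $r_1,\dots,r_n$ does not change when we delete an identity or merge two neighbours of the same kind. It therefore depends only on the sparse decomposition of $P$.
\end{proof}

A language is \emph{rational} if it is recognized by a finite pHDA. Its width is then at most the dimension of that pHDA. By \cite[Sect.~6]{BDFZ26}, every finite rHDA can be effectively converted to a finite spHDA with the same language.

By Lemma~\ref{le:split}, each quotient of the language of an spHDA is obtained by changing the initial cells. So a rational language has finitely many quotients, and they can be computed. Equality of rational languages is decidable, because the sparse decompositions of the members of $L(X)$ form a regular word language, read along the alternating paths of $X$.

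\subsection{Determinism}

\begin{definition}
An rHDA is \emph{deterministic} if no two initial cells have the same conclist and no two steps out of a cell have the same label.
\end{definition}

For pHDAs this is the definition in \cite[Sect.~8]{BDFZ26}. For rHDAs it says that the associated ST-automaton of \cite[Sect.~5]{BDFZ26} is deterministic.

The definition for HDAs in \cite{FZ24} is more liberal. A cell is \emph{essential} if it lies on a path from $\bot$ to $\top$, and \cite{FZ24} constrains only the steps between essential cells. We call an spHDA with this weaker property \emph{essentially deterministic}. Our undecidability result covers both notions.

\subsection{Modules}

It is convenient to describe deterministic automata by the action of ipomsets on cells. The following is a version of the modules of \cite{ELZ26}, with a partial action.

\begin{definition}
A \emph{module} is a set $N$ with $\ev$, $\bot$ and $\top$ as above, at most one initial element per conclist, and a partial operation $x\cdot P$ for $S_P=\ev(x)$. We require $\ev(x\cdot P)=T_P$, $x\cdot\id=x$, and $(x\cdot P)\cdot Q=x\cdot PQ$, where one side is defined iff the other is.
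\end{definition}

We put $L(N,x)=\{P\mid x\cdot P\in\top\}$ and $L(N)=\bigcup_{x\in\bot}L(N,x)$. If $x\in\bot$ and $x\cdot P$ is defined, then $L(N,x\cdot P)=P^{-1}L(N)$. We consider four properties, each required for all diamonds:
\begin{itemize}
\item[(Fw)] if $x\cdot s$ and $x\cdot t$ are defined, then $x\cdot st'$ and $x\cdot ts'$ are defined and equal;
\item[(Bw)] if $y\cdot t'=y'\cdot s'$, then there is $x$ with $x\cdot s=y$ and $x\cdot t=y'$;
\item[(Inj)] if $x\cdot s=x'\cdot s$, then $x=x'$;
\item[(Com)] if $x\cdot st'$ and $x\cdot ts'$ are defined, then they are equal.
\end{itemize}
In the hypotheses of (Bw) and (Inj), both sides are assumed to be defined. Property (Fw) is analogous to the forward diamond axiom of asynchronous transition systems \cite{Bed87}, and it implies (Com). Under (Com), adjacent ipomsets which are both defined on $x$ send $x$ to the same element.

Every module carries face relations
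\[
\delta^0_A(y)=\{x\mid x\cdot\up_A\ev(y)=y\},\qquad
\delta^1_B(y)=y\cdot\ev(y)\dn_B,\qquad
\delta_{A,B}=\delta^1_B\delta^0_A .
\]

\begin{lemma}\label{le:module}
With these relations, a module satisfying \textup{(Bw)} is a deterministic rHDA with the same language, and \eqref{eq:lax} is an equality whenever $B=\emptyset$ or $C=\emptyset$. This rHDA is partial iff \textup{(Inj)} holds, and strict iff \textup{(Fw)} holds. Every deterministic srHDA arises in this way.
\end{lemma}

\begin{proof}
The module laws give $\delta^\nu_C\delta^\nu_A=\delta^\nu_{A\cup C}$. Property (Bw) says that $\delta^0_A\delta^1_B\subseteq\delta^1_B\delta^0_A$, and (Fw) is the opposite inclusion. Therefore
\[
\delta_{C,D}\delta_{A,B}=\delta^1_D(\delta^0_C\delta^1_B)\delta^0_A
\subseteq\delta^1_D(\delta^1_B\delta^0_C)\delta^0_A=\delta_{A\cup C,B\cup D}.
\]
Equality holds if $B$ or $C$ is empty, and it holds in all cases iff (Fw) does. Property (Inj) says that the $\delta^0_A$ are partial functions. The steps are precisely the actions of starters and terminators, which gives determinism and equality of languages.

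Conversely, in a deterministic srHDA let $x\cdot P$ be the end of a path from $x$ labelled $P$. This defines a module by Lemma~\ref{le:split}, and strictness gives $\delta^0_A\delta^1_B=\delta_{A,B}=\delta^1_B\delta^0_A$.
\end{proof}

\begin{lemma}\label{le:essential}
The essential cells of an essentially deterministic spHDA form a module with the same language which satisfies \textup{(Com)} and \textup{(Inj)}.
\end{lemma}

\begin{proof}
A path between essential cells visits only essential cells. By Lemma~\ref{le:split} we thus obtain a module by letting $x\cdot P$ be the essential cell reached from $x$ along $P$, if there is one. It satisfies (Inj) because lower faces are unique. If $y=x\cdot st'$ and $x\cdot t$ are defined, then $\delta^0_A(y)=\delta^1_B\delta^0_A(x\cdot s)=x\cdot t$, and so $x\cdot ts'=y$.
\end{proof}

\section{Example}\label{se:example}

A small example shows that strictness imposes more than swap invariance. Let $L=\{a,\loset{a\\b}\}$. All prefixes of $L$ have empty precedence, and a subsumption between two such ipomsets is an isomorphism. Hence $L$ is swap invariant.

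Suppose that a deterministic srHDA recognizes $L$, and let $x$ be the cell reached by starting $a$. In $x$ we can terminate $a$, since $a\in L$. We can also start $b$, since $\loset{a\\b}\in L$. By (Fw), these two steps can be taken in either order with the same result. Then $ab$ is accepted along with $\loset{a\\b}$, a contradiction.

This obstruction is visible in the quotients of $L$, and the next section turns it into a definition. In dimension three, strictness can also force the existence of faces about which the quotient at a cell says nothing. Section~\ref{se:undec} exploits this.

\section{Swap Invariance}

\begin{definition}
A language $L$ is \emph{diamond invariant} if, for every diamond and every ipomset $P$ such that $Ps$ and $Pt$ are prefixes of $L$, we have $(Pst')^{-1}L=(Pts')^{-1}L$.
\end{definition}

Quotients of diamond invariant languages are diamond invariant. For rational $L$ the property is decidable: there are finitely many quotients $P^{-1}L$, and only diamonds with $|U|$ at most the width of $L$ matter.

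\begin{lemma}\label{le:necessary}
The language of a deterministic srHDA, finite or not, is diamond invariant.
\end{lemma}

\begin{proof}
If $Ps$ and $Pt$ are prefixes, then $P$ leads from an initial cell to a cell $x$ on which $s$ and $t$ are defined. By (Fw), $Pst'$ and $Pts'$ lead to the same cell.
\end{proof}

\begin{proposition}\label{pr:swap}
If $L$ is diamond invariant and $P\sqsubseteq Q$ are prefixes of $L$, then $P^{-1}L=Q^{-1}L$. In particular, $L$ is swap invariant.
\end{proposition}

\begin{proof}
Identify the events of $P$ and $Q$ along the subsumption, and write $S$ and $T$ for the common interfaces. We use induction on $n=|P\setminus S|+|P\setminus T|$, for all $L$ at once. If $n=0$, then $P=Q$. Let $n>0$.

Call an event $p\notin S$ \emph{ready} in $P$ if it is $<_P$-minimal. Then $P=rP'$, where $r$ starts $p$ and $P'$ is $P$ with $p$ added to the source. Call $p\in S\setminus T$ \emph{due} in $P$ if it precedes all events outside $S$. Then $P=rP'$, where $r$ terminates $p$ and $P'$ is $P$ with $p$ deleted. As ${<_Q}\subseteq{<_P}$, events ready in $P$ are ready in $Q$, and events due in $Q$ are due in $P$.

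\emph{Case 1: $P$ has a ready event or $Q$ has a due event.} Then $P=rP'$ and $Q=rQ'$ for the same proper starter or terminator $r$, with $P'\sqsubseteq Q'$. Apply the induction hypothesis to $r^{-1}L$.

\emph{Case 2: otherwise.} The sparse decomposition of $P$ then begins by terminating a set $B\neq\emptyset$, and that of $Q$ by starting a set $A\neq\emptyset$. The events of $A$ must be started in $P$, and those of $B$ must be terminated in $Q$, so both decompositions have a second factor. Let $c$ be an event started by the second factor of $P$. Its $<_P$-predecessors are exactly the events of $B$.

Suppose that $c\in A$. Take the diamond $(S\cup\{c\},\{c\},B)$, with the event order of $Q$. Write $P=ts'P_1$ and put $\tilde P=st'P_1$. Since $Q$ begins with $s$ and $P$ with $t$, both $s$ and $t$ are prefixes of $L$. Hence $\tilde P^{-1}L=P^{-1}L$. The only change from $P$ to $\tilde P$ is that $c$ has become concurrent with $B$, as it is in $Q$. So $\tilde P\sqsubseteq Q$ and $c$ is ready in $\tilde P$, and Case~1 applies to $\tilde P$ and $Q$.

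Suppose that $c\notin A$, and let $b$ be terminated by the second factor of $Q$. Then $b<_Qc$, hence $b<_Pc$ and $b\in B$. Take the diamond $(S\cup A,A,\{b\})$, write $Q=st'Q_1$ and put $\tilde Q=ts'Q_1$. Again $s$ and $t$ are prefixes of $L$, so $\tilde Q^{-1}L=Q^{-1}L$. The only change from $Q$ to $\tilde Q$ is that $b$ now precedes $A$, as it does in $P$. So $P\sqsubseteq\tilde Q$ and $b$ is due in $\tilde Q$, and Case~1 applies to $P$ and $\tilde Q$.
\end{proof}

Swap invariance is thus necessary for determinizability in both strict models, and by Section~\ref{se:example} it is sufficient in neither. The two invariance properties do agree in the following case.

\begin{lemma}\label{le:converse}
Let $L$ be subsumption closed, and assume that all its members have empty target. If $L$ is swap invariant, then it is diamond invariant.
\end{lemma}

\begin{proof}
Let $PsR\in L$, and let $R'$ be $R$ with the events of $B$ deleted. Since $T_R=\emptyset$, we have $t'R'\sqsubseteq R$, so $Pst'$ is a prefix of $L$. Now $Pts'\sqsubseteq Pst'$. Subsumption closure gives $(Pst')^{-1}L\subseteq(Pts')^{-1}L$, and swap invariance gives the opposite inclusion.
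\end{proof}

\section{Determinization}

Throughout this section, $L$ is a rational language of width at most $k$. A \emph{frame} is a triple $x=(K,A,U)$, where $U$ is a conclist with $|U|\le k$, $A\subseteq U$, and $K$ is a non-empty quotient of $L$ whose members have source $U\setminus A$. It stands for the situation in which the events of $A$ have been started after reaching $K$. There are finitely many frames. They are modelled on the cells of the determinization in \cite{BDFZ26}, and the idea of tracking the quotients at all lower faces comes from \cite{FZ24}.

For $C\subseteq A$ and $B\subseteq U\setminus C$ put
\[
x[C,B]=\bigl(\up_{A\setminus C}(U\setminus C)\;\,(U\setminus C)\dn_B\bigr)^{-1}K .
\]
This is the language expected at the face $\delta_{C,B}$ of $x$. The \emph{value} of $x$ is $\val(x)=x[\emptyset,\emptyset]$, and $x$ is \emph{live} if $\val(x)\ne\emptyset$. We let $\ev(x)=U$. The initial frames are those of the form $(\id_U^{-1}L,\emptyset,U)$, and $x$ is accepting if $\id_U\in\val(x)$.

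Both automata constructed below have frames as cells, contain all live frames, and satisfy the following for every cell $x$ and every starter or terminator $r$ with source $\ev(x)$:
\begin{itemize}
\item[(Val)] any step labelled $r$ out of $x$ ends in a frame of value $r^{-1}\val(x)$, and such a step exists if this value is non-empty.
\end{itemize}
By induction on paths, (Val) implies that the automaton recognizes $L$.

\begin{theorem}\label{th:almost}
Every rational language is recognized by a finite deterministic pHDA in which $\delta_{C,D}\delta_{A,B}=\delta_{A\cup C,B\cup D}$ whenever $B=\emptyset$ or $C=\emptyset$.
\end{theorem}

\begin{proof}
For a live frame $x=(K,A,U)$, for $V\setminus C=U$, and for $\emptyset\ne B\subseteq U$, put
\[
x\cdot\up_CV=(K,A\cup C,V),\qquad
x\cdot U\dn_B=(x[\emptyset,B],\emptyset,U\setminus B),
\]
in each case provided that the right-hand side is a live frame. Two consecutive starters act as their gluing does, and so do two consecutive terminators. By uniqueness of sparse decompositions, this makes the live frames a module. It clearly satisfies (Val) and (Inj).

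Property (Bw) is trivial for diamonds in which one of the two subsets is empty. For all other diamonds its hypothesis never holds, because the middle component of $y\cdot t'$ is empty and that of $y'\cdot s'$ is not. Now apply Lemma~\ref{le:module}.
\end{proof}

In the determinization of \cite{BDFZ26}, even the identities between lower faces fail in general. In Theorem~\ref{th:almost}, only (Fw) is missing. To obtain it we also need frames which are not live.

Assume from now on that $L$ is diamond invariant. Call $B\subseteq U$ \emph{good} for $x=(K,A,U)$ if $x[A\setminus B,B]\ne\emptyset$, and define
\begin{align*}
\delta^0_C(x)&=(K,A\setminus C,U\setminus C)&&\text{for }C\subseteq A,\\
\delta^1_B(x)&=(x[A\setminus B,B],A\setminus B,U\setminus B)&&\text{for $B$ good.}
\end{align*}
We always have
\begin{equation}\label{eq:lower}
\delta^0_C(x)[C',B]=x[C\cup C',B].
\end{equation}
Say that $x$ is \emph{coherent} if $\delta^1_B(x)[C,\emptyset]=x[C,B]$ for all good $B$ and all $C\subseteq A\setminus B$. Taking a further quotient by a terminator then gives
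\begin{equation}\label{eq:upper}
\delta^1_B(x)[C,B']=x[C,B\cup B'].
\end{equation}

\begin{lemma}\label{le:live}
Live frames are coherent. If $L$ is subsumption closed and $x$ is any frame, then $x[C,B]\ne\emptyset$ implies that $B$ is good for $x$.
\end{lemma}

\begin{proof}
Let $C\subseteq A\setminus B$ and $K'=x[A\setminus B,\emptyset]$. For the diamond $(U\setminus C,A\setminus(B\cup C),B)$ we have
\[
s^{-1}K'=x[C,\emptyset],\qquad t^{-1}K'=x[A\setminus B,B],\qquad (st')^{-1}K'=x[C,B].
\]
If $x$ is live and $B$ is good, the first two sets are non-empty. Diamond invariance then yields $x[C,B]=(ts')^{-1}K'=\delta^1_B(x)[C,\emptyset]$.

If $L$ is subsumption closed, then $(st')^{-1}K'\subseteq(ts')^{-1}K'$. So $x[C,B]\neq\emptyset$ implies $t^{-1}K'\ne\emptyset$.
\end{proof}

\begin{lemma}\label{le:coherent}
Let $x=(K,A,U)$ be coherent, and let $B,B'\subseteq U$ and $C\subseteq A$ be pairwise disjoint.
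\begin{enumerate}
\item $B$ is good for $\delta^0_C(x)$ iff it is good for $x$, and then $\delta^1_B\delta^0_C(x)=\delta^0_C\delta^1_B(x)$.
\item If $B$ is good for $x$, then $B'$ is good for $\delta^1_B(x)$ iff $B\cup B'$ is good for $x$, and then $\delta^1_{B'}\delta^1_B(x)=\delta^1_{B\cup B'}(x)$.
\item $\delta^0_C(x)$ is coherent, and so is $\delta^1_B(x)$ if $B$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:lower}, $\delta^0_C(x)[A\setminus(B\cup C),B]=x[A\setminus B,B]$, which gives (1). Claim (2) is \eqref{eq:upper} with $A\setminus(B\cup B')$ as first argument. For (3), whenever the faces on the left are defined, the first two claims give
\begin{gather*}
\delta^1_B\delta^0_C(x)[C',\emptyset]=\delta^1_B(x)[C\cup C',\emptyset]=x[C\cup C',B]=\delta^0_C(x)[C',B],\\
\delta^1_{B'}\delta^1_B(x)[C',\emptyset]=x[C',B\cup B']=\delta^1_B(x)[C',B'].\qedhere
\end{gather*}
\end{proof}

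Let $Y$ be the set of coherent frames with the faces above and one further rule. If $B$ is not good for $x$ but $x[\emptyset,B]\ne\emptyset$, we put $\delta^1_B(x)=(x[\emptyset,B],\emptyset,U\setminus B)$ and call this face \emph{exceptional}. It is live, hence coherent. All other upper and lower faces are undefined, and $\delta_{C,B}=\delta^1_B\delta^0_C$.

\begin{lemma}\label{le:strict}
If $L$ is subsumption closed or $k\le2$, then $Y$ is a deterministic spHDA which recognizes $L$.
\end{lemma}

\begin{proof}
The only possible end of a step labelled $\up_CV$ out of $(K,A,U)$ is $(K,A\cup C,V)$, so $Y$ is deterministic. Property (Val) holds for starters because live frames are coherent. It holds for terminators by coherence and the rule for exceptional faces.

For strictness it suffices to prove three equalities of partial functions:
\[
\delta^0_{C'}\delta^0_C=\delta^0_{C\cup C'},\qquad
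\delta^1_{B'}\delta^1_B=\delta^1_{B\cup B'},\qquad
\delta^1_B\delta^0_C=\delta^0_C\delta^1_B .
\]
The first is clear.

Let $L$ be subsumption closed. By Lemma~\ref{le:live} there are no exceptional faces. Further, if $B\cup B'$ is good for $x$, then $x[A\setminus(B\cup B'),B]\ne\emptyset$, so $B$ is good by the same lemma. The other two equalities now follow from Lemma~\ref{le:coherent}.

Let $k\le2$. The only non-trivial instances have $U=\{p,q\}$ and singleton index sets. For any $y\in Y$ with conclist $V$, the face $\delta^1_V(y)$ is defined iff $y[\emptyset,V]\neq\emptyset$. It then equals $(y[\emptyset,V],\emptyset,\emptyset)$ and is not exceptional. Together with (Val), this gives $\delta^1_q\delta^1_p=\delta^1_U$.

By the same observation and Lemma~\ref{le:coherent}(1), $\delta^1_p\delta^0_q(x)$ is defined iff $q\in A$ and $\{p\}$ is good for $x$. The same holds for $\delta^0_q\delta^1_p(x)$, since exceptional faces have no proper lower faces. When defined, the two agree by Lemma~\ref{le:coherent}(1).
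\end{proof}

Lemmas~\ref{le:necessary} and~\ref{le:strict} together give the following.

\begin{theorem}\label{th:positive}
Let $L$ be a rational language which has width at most two or is subsumption closed. The following conditions are equivalent and decidable:
\begin{enumerate}
\item $L$ is recognized by a finite deterministic spHDA;
\item $L$ is recognized by a deterministic srHDA, finite or not;
\item $L$ is diamond invariant.
\end{enumerate}
\end{theorem}

\section{Undecidability}\label{se:undec}

We now show that Theorem~\ref{th:positive} has no analogue in dimension three. We build an automaton which reads a word from one of two regular languages, then an event $z$, and then enters one of two gadgets. Squares allow $z$ to be moved to the front of the word, after which certain letters commute. The gadgets accept the same language after $z$, yet no deterministic strict automaton can use the same cell for both. Such an automaton must therefore tell the two regular languages apart in a way that respects the commutations.

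\subsection{Separating Relations}

Let $\Gamma$ be a finite alphabet, $\Delta=\{\bar a\mid a\in\Gamma\}$ a disjoint copy, and $\Theta=\Gamma\cup\Delta$. Let $\pi:\Theta^*\to\Gamma^*\times\Gamma^*$ be the morphism with $\pi(a)=(a,\varepsilon)$ and $\pi(\bar a)=(\varepsilon,a)$. The rational relations on $\Gamma^*$ are the images under $\pi$ of regular languages \cite{Ber79}.

\begin{definition}
A \emph{separator} of $W_0,W_1\subseteq\Theta^*$ is a monoid morphism $h:\Theta^*\to M$ such that $h(aa')=h(a'a)$ for all $a\in\Gamma$ and $a'\in\Delta$, and $h(W_0)\cap h(W_1)=\emptyset$. It is \emph{finite} if $M$ is.
\end{definition}

The first condition says that $h(w)$ depends only on $\pi(w)$. So a separator exists iff $\pi(W_0)$ and $\pi(W_1)$ are disjoint, and a finite one exists iff they are separated by a recognizable relation.

Fix a deterministic Turing machine with $\Sigma^0_1$-complete halting problem. Encode its configurations in the usual way as words over $\Gamma\setminus\{\#\}$, so that the partial successor function $\gamma\mapsto\gamma'$ has graph $\pi(W)$ for a regular language $W$. For a configuration $\kappa_0$ put
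\[
W_0=\{a\bar a\mid a\in\Gamma\}^*,\qquad
W_1=\overline{\kappa_0\#}\,\bigl(W\#\bar\#\bigr)^*\Delta^* .
\]
Then $\pi(W_0)$ is the identity relation, and $\pi(W_1)$ consists of the pairs
\begin{equation}\label{eq:pairs}
(\alpha,\beta)=(\gamma_1\#\cdots\gamma_n\#,\ \ \kappa_0\#\gamma_1'\#\cdots\gamma_n'\#\,\omega),
\end{equation}
where $n\ge0$, the $\gamma_i$ are configurations which have successors, and $\omega\in\Gamma^*$.

Encoding computations is the standard approach to undecidability of separation, see for example \cite{Kop16}. The last part of the next proof follows the view of separation as graph colouring in \cite{BFM23}.

\begin{lemma}\label{le:halting}
These languages $W_0$ and $W_1$ always have a separator. They have a finite separator iff the machine halts from $\kappa_0$.
\end{lemma}

\begin{proof}
In \eqref{eq:pairs}, $\beta$ contains more symbols $\#$ than $\alpha$. Hence $\pi$ is a separator.

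Suppose that the computation $\kappa_0,\dots,\kappa_\ell$ halts, and let $m=|\kappa_0\#\cdots\kappa_\ell\#|$. Write $\alpha\equiv\beta$ if the two words agree after truncation to length at most $m$. This is a congruence of finite index on $\Gamma^*$.

Assume that a pair \eqref{eq:pairs} satisfies $\alpha\equiv\beta$. The word $\beta$ begins with $\kappa_0\#$. If it begins with $\kappa_0\#\cdots\kappa_i\#$ for some $i\le\ell$, then so does $\alpha$, whence $n>i$ and $\gamma_{i+1}=\kappa_i$. Thus $\kappa_i$ has a successor, and $\beta$ begins with $\kappa_0\#\cdots\kappa_{i+1}\#$. By induction $\kappa_\ell$ has a successor, which is false. So $\pi$ followed by the quotient map to $(\Gamma^*/{\equiv})^2$ is a finite separator.

Suppose that the computation $\kappa_0,\kappa_1,\dots$ is infinite, and let $\eta_n=\kappa_0\#\cdots\kappa_{n-1}\#$. Then $(\eta_n,\eta_m)\in\pi(W_1)$ for all $n<m$. A finite separator $h$ would satisfy $h(\eta_n)=h(\eta_m)$ for some $n<m$. But then $h(\eta_n\overline{\eta_m})=h(\eta_m\overline{\eta_m})$ would belong to both $h(W_1)$ and $h(W_0)$.
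\end{proof}

\subsection{Gadgets}

The \emph{cube} on a conclist $U$ has the words in $\{\cl0,\cl*,\cl1\}^U$ as cells. The three symbols mean that an event is not yet started, active, or terminated. The face map $\delta_{A,B}$ replaces $\cl*$ by $\cl0$ on $A$ and by $\cl1$ on $B$.

If we take all faces of some cells of a cube and remove all faces of some other cells, we get an spHDA. (Every cell counts as a face of itself.) Indeed, if $x$ and $\delta_{A\cup C,B\cup D}(x)$ are both present, then so is $\delta_{A,B}(x)$.

Let $z,b,c,d$ be letters outside $\Theta$. In the cube on these four events, in this order, let
\[
H=\{\text{faces of }\cl{**0*}\text{ or }\cl{*1**}\}\setminus\{\cl{1100}\}.
\]
It is deterministic because the four labels are distinct. We name the cells
\[
u=\cl{0000},\quad e=\cl{*000},\quad v=\cl{1000},\quad g=\cl{111*},\quad g'=\cl{1110}.
\]
Let $H_0$ be $H$ with accepting cells $g$ and $g'$. Let $H_1$ be $H$ with $g$ as its only accepting cell.

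For the third gadget we append a fifth event $d'$, also labelled $d$, and identify a cell $x$ of $H$ with $x\cl0$. Let
\[
H_2=\{\text{faces of }\cl{**0*0},\ \cl{*1**0}\text{ or }\cl{*11**}\}
\setminus\{\text{faces of }\cl{11000}\text{ or }\cl{*110*}\},
\]
with accepting cells $g$ and $\cl{*11**}$. The cells of $H_2$ in which $d'$ is unstarted belong to $H$. There is no cell in which $d'$ has been started and $d$ has not. So the label of a step out of a cell determines which events it starts, and $H_2$ is deterministic. All three gadgets have dimension three.

We abbreviate by $\up bd$ the starter of the events $b$ and $d$, and similarly for other starters and terminators; the conclists are determined by the context. The following are paths from $u$ to $g$ in $H$, and the first three also lie in $H_2$:
\[
\begin{array}{l@{\qquad}l}
P_1=\up z\ \dn z\ \up bd\ \dn b\ \up c\ \dn c
& u,\ e,\ v,\ \cl{1*0*},\ \cl{110*},\ \cl{11**},\ g\\
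P_2=\up zbd\ \dn zb\ \up c\ \dn c
& u,\ \cl{**0*},\ \cl{110*},\ \cl{11**},\ g\\
P_3=\up zbd\ \dn b\ \up c\ \dn zc
& u,\ \cl{**0*},\ \cl{*10*},\ \cl{*1**},\ g\\
P_4=\up b\ \dn b\ \up zcd\ \dn zc
& u,\ \cl{0*00},\ \cl{0100},\ \cl{*1**},\ g\\
P_5=\up b\ \dn b\ \up zc\ \dn zc\ \up d
& u,\ \cl{0*00},\ \cl{0100},\ \cl{*1*0},\ g',\ g
\end{array}
\]
Consecutive ipomsets in this list are adjacent. We exchange, in turn, $\dn z$ with $\up bd$, then $\dn z$ with $\up c$, then $\up zd$ with $\dn b$, and finally $\up d$ with $\dn zc$. Put $G=\up bd\ \dn b\ \up c\ \dn c$, so that $P_1=zG$.

\begin{lemma}\label{le:same}
$L(H_j,v)=\{G\}$ for $j=0,1,2$.
\end{lemma}

\begin{proof}
The first path shows that $G$ is accepted. The cell $\cl{*11**}$ cannot be reached from $v$. So an accepting path from $v$ ends in $g$ or $g'$, lies in $H$, and never terminates $d$.

In $H$, the event $c$ can start only after $b$ has terminated. As $\cl{1100}$ is missing, the step which terminates $b$ must end in $\cl{110*}$. Hence the path starts $b$ and $d$, terminates $b$, and then starts and terminates $c$.
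\end{proof}

\begin{lemma}\label{le:gadget}
Let $j\in\{1,2\}$. Let $N$ be a module which satisfies \textup{(Com)}, and also \textup{(Inj)} if $j=1$ and \textup{(Bw)} if $j=2$. If $L(N,y_0)=L(H_0,u)$ and $L(N,y_1)=L(H_j,u)$, then $y_0\cdot z\ne y_1\cdot z$.
\end{lemma}

\begin{proof}
Assume that $y_0\cdot z=y_1\cdot z$, so that $y_0\cdot P_1=y_1\cdot P_1$. All five $P_i$ are accepted from $y_0$, so (Com) gives $y_0\cdot P_1=y_0\cdot P_5$. Write $P_5=R\,\up d$, where $R$ leads from $u$ to $g'$.

Let $j=1$. Then also $y_1\cdot P_1=y_1\cdot P_5$, and (Inj) yields $y_0\cdot R=y_1\cdot R$. This is impossible, since $R$ belongs to $L(H_0,u)$ and not to $L(H_1,u)$.

Let $j=2$. Then $y_1\cdot P_1=y_1\cdot P_3$. Write $P_3=P\,\dn z$, where $P$ leads from $u$ to $\cl{*11*}$. We have
\[
(y_1\cdot P)\cdot\dn z=(y_0\cdot R)\cdot\up d .
\]
By (Bw) for the diamond $(\loset{z\\d},\{d\},\{z\})$, there is $x\in N$ with $x\cdot s=y_1\cdot P$.

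Let $V$ be the conclist of the events $z,d,d'$, and put $\sigma=\up_dV$ and $\sigma'=\up_{d'}V$. Since $d$ and $d'$ have the same label, both starters have source $\loset{z\\d}$, and $s\sigma=s\sigma'=\up_{\{d,d'\}}V$. It follows that $P\sigma$ is accepted from $y_1$ iff $P\sigma'$ is.

Now $P\sigma'\in L(H_2,u)$, because it leads to $\cl{*11**}$. This is the only cell of $H_2$ with conclist $V$, and its face $\cl{*110*}$ is missing. So no step of $H_2$ is labelled $\sigma$, and $P\sigma\notin L(H_2,u)$ by Lemma~\ref{le:split}. This is a contradiction.
\end{proof}

\subsection{The Reduction}

Fix disjoint regular languages $W_0,W_1\subseteq\Theta^*$. Take a complete deterministic word automaton, with states $Q$ and initial state $q_0$, which accepts them with disjoint sets $F_0,F_1\subseteq Q$ of final states. Let $\$$ be a new letter.

We define a two-dimensional HDA $\Cyl$ with vertices $Q\sqcup\{o,u_0,u_1,v\}$ and initial vertex $q_0$. For $q\in Q$, $a\in\Theta$ and $i\in\{0,1\}$ it has the edges
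\[
q\xrightarrow{a}qa,\qquad q\xrightarrow{z}o,\qquad o\xrightarrow{a}o,\qquad
q\xrightarrow{\$}u_i\ \ (q\in F_i),\qquad o\xrightarrow{\$}v,\qquad
e_i:u_i\xrightarrow{z}v .
\]
A square $\loset{a\\a'}$ \emph{at} a vertex is attached along the paths $aa'$ and $a'a$ from that vertex, which must have the same end. The squares of $\Cyl$ are
\[
\loset{a\\a'}\text{ at }o\ \ (a\in\Gamma,\ a'\in\Delta),\qquad
\loset{z\\a}\text{ at }q\ \ (q\in Q,\ a\in\Theta),\qquad
\loset{z\\ \$}\text{ at }q\ \ (q\in F_0\cup F_1).
\]
Every cell is determined by its conclist and its lowest vertex, so $\Cyl$ is deterministic. We call $u_0,e_0,u_1,e_1,v$ the \emph{ports}. No step of $\Cyl$ leads from a port to a cell which is not a port.

For $j\in\{1,2\}$, let $Z_j$ be obtained from $\Cyl$ by attaching $H_0$ along $(u,e,v)=(u_0,e_0,v)$ and $H_j$ along $(u,e,v)=(u_1,e_1,v)$. Its accepting cells are those of the gadgets. Attaching along a set of cells which is closed under faces preserves strictness, because the iterated faces of a cell stay in the piece that contains it. So $Z_j$ is a finite spHDA of dimension three. Put $L_j=L(Z_j)$.

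By Lemma~\ref{le:same}, passing from one gadget to the other at $v$ does not change what is accepted. Hence the language accepted from a port $p$ in $Z_j$ is the one accepted from $p$ in a gadget containing it, and
\begin{equation}\label{eq:language}
L_j=\bigcup_{p\text{ port}}\{PR\mid P\text{ labels a path from $q_0$ to $p$ in }\Cyl,\ R\in L(Z_j,p)\}.
\end{equation}

\begin{lemma}\label{le:sep-to-det}
If $W_0$ and $W_1$ have a separator, then $L_j$ is recognized by a deterministic spHDA, which is finite if the separator is.
\end{lemma}

\begin{proof}
Let $h:\Theta^*\to M$ be a separator. Put $\chi(m)=1$ for $m\in h(W_1)$, and $\chi(m)=0$ for all other $m\in M$. We define an HDA $\Cyl_h$. Its vertices are the pairs $(q_0w,h(w))$ for $w\in\Theta^*$, the elements of $M$, and $u_0,u_1,v_0,v_1$. The initial vertex is $(q_0,1)$. The edges are
\begin{gather*}
(q,m)\xrightarrow{a}(qa,mh(a)),\qquad (q,m)\xrightarrow{z}m,\qquad m\xrightarrow{a}mh(a),\\
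(q,m)\xrightarrow{\$}u_i\ \ (q\in F_i),\qquad m\xrightarrow{\$}v_{\chi(m)},\qquad e_i:u_i\xrightarrow{z}v_i .
\end{gather*}

At $(q,m)$ we attach the same squares as at $q$ in $\Cyl$, and at $m$ the same as at $o$. We check that their boundaries close. For $\loset{z\\a}$, both sides end in $mh(a)$. For $\loset{a\\a'}$, we use $h(aa')=h(a'a)$. For $\loset{z\\ \$}$ with $q\in F_i$, we have $m=h(w)$ for some $w\in W_i$, so $\chi(m)=i$ and both sides end in $v_i$. Like $\Cyl$, the HDA $\Cyl_h$ is deterministic.

The assignments $(q,m)\mapsto q$, $m\mapsto o$, $u_i\mapsto u_i$ and $v_i\mapsto v$ extend to a map $\Cyl_h\to\Cyl$ which preserves conclists and faces. It is bijective on the steps out of each cell, since a vertex and its image carry the same outgoing edges and squares. So it induces a label-preserving bijection on paths from the initial vertices.

Attach $H_0$ to $\Cyl_h$ along $(u_0,e_0,v_0)$ and $H_j$ along $(u_1,e_1,v_1)$. The result is an spHDA. It is deterministic, because all steps out of any of these six cells lie in a single gadget. By the bijection on paths and Lemma~\ref{le:same}, its language is given by \eqref{eq:language}.
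\end{proof}

\begin{lemma}\label{le:det-to-sep}
Let $N$ be a module with $L(N)=L_j$ which satisfies \textup{(Com)}, and also \textup{(Inj)} if $j=1$ and \textup{(Bw)} if $j=2$. Then $W_0$ and $W_1$ have a separator, which is finite if $N$ is.
\end{lemma}

\begin{proof}
Let $\iota$ be the initial element of $N$ with empty conclist. Then $\iota\cdot P$ is defined for every prefix $P$ of $L_j$. Note that for any letters $a$ and $a'$, both $aa'$ and $a'a$ are adjacent to $\loset{a\\a'}$.

For $w\in\Theta^*$, the word $zw$ is a prefix of $L_j$. So $\Theta^*$ acts on the set $\{\iota\cdot zw\mid w\in\Theta^*\}$. Let $h$ be the resulting morphism into the monoid of transformations of this set, which is finite if $N$ is. For $a\in\Gamma$ and $a'\in\Delta$, the ipomset $zw\loset{a\\a'}$ is a prefix too. By (Com), $\iota\cdot zwaa'=\iota\cdot zwa'a$, and hence $h(aa')=h(a'a)$.

Let $w_i\in W_i$ and $y_i=\iota\cdot w_i\$$ for $i=0,1$. In $Z_j$, the word $w_i\$$ leads only to $u_i$. So $L(N,y_0)=L(H_0,u)$ and $L(N,y_1)=L(H_j,u)$.

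For every factorization $w_i\$=w'aw''$ with $a$ a letter, the ipomsets $w'za$, $w'\loset{z\\a}$ and $w'az$ are prefixes of $L_j$. By (Com), $\iota\cdot w'za=\iota\cdot w'az$. Moving $z$ to the right one letter at a time, we obtain
\[
\iota\cdot zw_i\$=y_i\cdot z .
\]
By Lemma~\ref{le:gadget}, $y_0\cdot z\ne y_1\cdot z$. Therefore $\iota\cdot zw_0\ne\iota\cdot zw_1$, and $h(w_0)\ne h(w_1)$.
\end{proof}

The gadgets $H_0$ and $H_1$ conflict only through (Inj). With relational faces they can be merged.

\begin{lemma}\label{le:relational}
For all disjoint regular $W_0$ and $W_1$, one can construct a finite deterministic srHDA of dimension three which recognizes $L_1$.
\end{lemma}

\begin{proof}
Let $E$ be the set of cells of $H$ in which $d$ is unstarted, except for $\cl{1000}$ and $\cl{1*00}$. Then $u,e,g'\in E$ and $v,g\notin E$. Because $\cl{1100}$ is missing, no step leads from $H\setminus E$ into $E$.

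Let $H'=(E\times\{0,1\})\sqcup(H\setminus E)$. Ipomsets act on $H'$ as on $H$, keeping the index as long as the result lies in $E$. This is a module, and it inherits (Fw) from $H$.

For (Bw), let $y\cdot t'=y'\cdot s'=p$. If $p$ has an index, then $y$ and $y'$ have the same one. If $p$ has no index and $y$ has one, then $d$ is unstarted in $p$, so $p\in\{\cl{1000},\cl{1*00}\}$. Its lower face $y'$ is then also one of these two cells and has no index. So $y$ and $y'$ never have different indices. The cell provided by (Bw) in $H$, with a matching index if it lies in $E$, is as required. By Lemma~\ref{le:module}, $H'$ is a deterministic srHDA.

Let $g$ and $(g',0)$ be accepting. The language accepted from $(x,i)$ is then $L(H_i,x)$, and the one accepted from $v$ is $\{G\}$. Attach $H'$ to $\Cyl$ by identifying $(u,i)$, $(e,i)$ and $v$ with the ports $u_i$, $e_i$ and $v$. These five cells are closed under faces in both pieces, and all steps out of them lie in $H'$. So the result is a deterministic srHDA, and its language is given by \eqref{eq:language}.
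\end{proof}

\begin{theorem}\label{th:main}
There is a finite alphabet over which each of the following problems is $\Sigma^0_1$-complete. Given a finite spHDA of dimension three, decide whether its language is recognized by
\begin{enumerate}
\item a finite deterministic spHDA;
\item a finite essentially deterministic spHDA;
\item a finite deterministic srHDA.
\end{enumerate}
Hardness holds even for inputs whose language is recognized by a possibly infinite deterministic spHDA, and is therefore diamond invariant and swap invariant. Problems \textup{(1)} and \textup{(2)} are also $\Sigma^0_1$-complete when the input is a finite deterministic srHDA of dimension three.
\end{theorem}

\begin{proof}
The problems are in $\Sigma^0_1$: enumerate the finite automata of the required kind and test equality of languages.

For hardness, given a configuration $\kappa_0$, take $W_0$ and $W_1$ from Lemma~\ref{le:halting}. Construct $Z_1$ for problems (1) and (2), and $Z_2$ for problem (3). The alphabet $\Theta\cup\{z,b,c,d,\$\}$ does not depend on $\kappa_0$.

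By Lemmas~\ref{le:halting} and~\ref{le:sep-to-det}, $L_j$ is always recognized by a deterministic spHDA. It is thus diamond and swap invariant by Lemma~\ref{le:necessary} and Proposition~\ref{pr:swap}. If the machine halts, this spHDA can be chosen finite, and it is then an automaton of all three kinds.

Conversely, suppose that a finite automaton of the required kind exists. By Lemma~\ref{le:module} or~\ref{le:essential}, it yields a finite module which satisfies the hypotheses of Lemma~\ref{le:det-to-sep}. So there is a finite separator, and the machine halts by Lemma~\ref{le:halting}.

For the last claim, replace $Z_1$ by the automaton of Lemma~\ref{le:relational}.
\end{proof}

\begin{corollary}
No computable function of the size of a determinizable three-dimensional spHDA bounds the number of cells of a smallest equivalent deterministic spHDA. The same holds for determinization as an srHDA.
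\end{corollary}

\begin{proof}
In an automaton whose language has width at most three, no accepting path visits a cell of higher dimension. Deleting these cells preserves strictness and determinism. A computable bound would thus leave finitely many candidates to test, contradicting Theorem~\ref{th:main}.
\end{proof}

\begin{corollary}
All inclusions in Figure~\ref{fig:classes} hold and are proper.
\end{corollary}

\begin{proof}
The two middle inclusions are Lemma~\ref{le:necessary} and Proposition~\ref{pr:swap}, and the outer two are trivial. Choose $\kappa_0$ from which the machine does not halt. By Lemma~\ref{le:relational} and the proof of Theorem~\ref{th:main}, $L_1$ separates the first two classes, and $L_2$ separates the second from the third. Section~\ref{se:example} separates the third from the fourth. A rational language which is not swap invariant is given in \cite[Sect.~8]{BDFZ26}.
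\end{proof}

\section{Conclusion}

We have located the obstacle to strict determinization in a single inclusion between composite face maps. Without that inclusion every rational language can be determinized. With it, the models which \cite{BDFZ26} shows to be equally expressive come apart: deterministic spHDAs, srHDAs and pHDAs define three different classes of languages, and membership in the first two is undecidable from dimension three on. This contrasts with the decidability of the corresponding problem for HDAs \cite{ABFZ25}.

As for the question in \cite{BDFZ26}, swap invariance is necessary for both strict models and sufficient for neither. Diamond invariance is the exact criterion for languages of width at most two and for subsumption-closed languages. By Lemma~\ref{le:converse}, swap invariance itself remains exact for subsumption-closed languages with empty target interfaces.

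Two questions are left open. The gadget $H_2$ uses two concurrent events with the same label, whereas $H_0$ and $H_1$ do not. We do not know whether determinizability as an srHDA is undecidable in dimension three when such autoconcurrency is excluded. Also, Theorem~\ref{th:positive} concerns determinism in the sense of \cite{BDFZ26}, and we have not characterized the languages of width two which have essentially deterministic spHDAs.

\end{document}
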